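\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{center}
\textbf{\Large An elementary proof of the asymptotic formula\\ for the reciprocal sum of lcm of $k$-tuples}
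\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S_k(x)$ be the sum of $1/\mathrm{lcm}(n_1,\ldots,n_k)$ over positive integers $n_1,\ldots,n_k\leq x$. We give a short proof, without complex analysis, that for $k\geq 2$,
$$
S_k(x)=P_{2^k-1}(\log x)+O(x^{-\theta_k}\log^M x),\qquad \theta_k=(k+1)^{-k/2},
$$
with a polynomial $P_{2^k-1}$ of degree $2^k-1$ and $M=M(k)$. The same argument treats two related sums and gives the leading coefficients. This recovers the main theorem of S.~Kim~\cite{K2} in full, with a larger power-saving for every $k\geq 3$.
\end{abstract}

\section{Introduction}
Fix an integer $k\geq 2$ and let $x\geq 2$ be real. For positive integers $n_1,\ldots,n_k$, we write $(n_1,\ldots,n_k)$ for their gcd and $[n_1,\ldots,n_k]$ for their lcm. A polynomial written as $P^{(j)}_w$ has degree exactly $w$. We study the sums
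$$
S_k(x)=\sum_{n_1,\ldots,n_k\leq x}\frac1{[n_1,\ldots,n_k]},\qquad
U_k(x)=\sum_{\substack{n_1,\ldots,n_k\leq x\\ (n_1,\ldots,n_k)=1}}\frac1{[n_1,\ldots,n_k]},
$$
and
$$
V_k(x)=\sum_{n_1,\ldots,n_k\leq x}\frac{n_1\cdots n_k}{[n_1,\ldots,n_k]}.
$$

Hilberdink, Luca, and T\'oth~\cite{HLT} evaluated $S_2(x)$ by the hyperbola method. For general $k$, they found the orders of magnitude of $S_k(x)$ and $U_k(x)$, and conjectured asymptotic formulas for $S_k(x)$ and $V_k(x)$. The order of magnitude of $V_k(x)$ was found by Kim~\cite{K1}. Using multiple zeta functions, Essouabri, Salinas Zavala, and T\'oth~\cite{EST} showed that each of $S_k(x)$, $U_k(x)$, and $x^{-k}V_k(x)$ is a polynomial in $\log x$ up to an error $O(x^{-\theta})$, for some unspecified $\theta>0$.

Kim~\cite[Theorem 1.1]{K2} made the saving explicit. For $k\geq 3$, his three error terms are $O(x^{-\theta_k^{(j)}+\epsilon})$, $j=1,2,3$, with
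$$
\theta^{(1)}_k=\theta^{(3)}_k=\frac{2^k}{(k+1)^{\frac{k+1}2}}\cdot\frac3{2^k+6k-5},\qquad
\theta^{(2)}_k=\frac{2^k}{(k+1)^{\frac{k+1}2}}\cdot\frac3{2^k+6k-6}.
$$
His proof starts from the effective multivariable Perron formula of~\cite{BNP}. It follows the iterated contour shifts of de la Bret\`eche~\cite{dlB}, tracks the poles by row reduction, and estimates the remaining integrals by the Weyl bound and the fourth moment of $\zeta(s)$. The leading coefficients are found by a separate argument.

We prove the following without any of these tools.

\begin{theorem}\label{main}
Let $k\geq 2$ and $\theta_k=(k+1)^{-k/2}$. There is $M=M(k)$ such that
\begin{align}
S_k(x)&=P^{(1)}_{2^k-1}(\log x)+O(x^{-\theta_k}\log^M x),\label{S}\\
U_k(x)&=P^{(2)}_{2^k-2}(\log x)+O(x^{-\theta_k}\log^M x),\label{U}\\
V_k(x)&=x^kP^{(3)}_{2^k-k-1}(\log x)+O(x^{k-\theta_k}\log^M x).\label{V}
\end{align}
The leading coefficients $c_k=c_k^{(1)}$, $c_k^{(2)}$, $c_k^{(3)}$ of the three polynomials are positive and have rational ratios. They satisfy $c_k^{(2)}=(2^k-1)c_k$ and $c_{k+1}\leq c_k/(2^k)!$. In particular, $c_k$ decreases strictly to $0$.
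\end{theorem}

This contains~\cite[Theorem 1.1]{K2}. Indeed, $\theta_k^{(2)}$ is the largest of Kim's exponents, and
$$
\frac{\theta_k}{\theta_k^{(2)}}=\frac{\sqrt{k+1}}3\left(1+\frac{6(k-1)}{2^k}\right).
$$
This exceeds $1$ for $k\geq 8$, and for $k=3,\ldots,7$ it exceeds $1.66$, $1.58$, $1.42$, $1.29$, $1.20$ respectively.

Like Kim, we factor $n_1,\ldots,n_k$ into $2^k-1$ variables and remove the coprimality conditions by M\"obius inversion. In~\cite[Theorem 2.2]{K2}, the sums over these variables are replaced by integrals one at a time. Each replacement has an error $O(1)$ in its variable, so only the leading term survives. We instead leave each sum untouched up to about $x^{\theta_k}$ and replace only its tail, which reduces the error to $O(x^{-\theta_k})$. The main point is that, once the cutoff is fixed, the result is \emph{exactly} a polynomial in $\log x$, because it is a superposition of volumes of Minkowski sums. The polynomials belonging to neighboring cutoffs approximate the same function, so they converge, and their limit is the main term.

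Separating small and large variables is the principle of the hyperbola method, of which Blomer and Br\"udern~\cite{BB} and Pieropan and Schindler~\cite{PS} have given general multivariable forms. The Minkowski decomposition in Lemma~\ref{poly} is a quantitative case of a known property of polytopes with varying right-hand sides; see McMullen~\cite{Mc} and~\cite[Section 3]{HL}. We prove it directly by Cramer's rule and Hadamard's inequality, which also determine the size of the exponents in~\cite{K2}. The only other results we quote are Minkowski's theorem on volumes, stated in Section 2, and Mertens' estimate $\sum_{p\leq X}1/p=\log\log X+O(1)$.

Section 2 contains the general argument. In Section 3 we apply it to the three sums together, and in Section 4 we derive the properties of the leading coefficients. Implied constants and the exponent $M$ depend only on $k$, and $M$ may change from line to line. The letter $p$ denotes a prime, and from now on $\theta=\theta_k$.

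\section{Polytopes and hyperbolic constraints}
Let $\Omega=\{1,\ldots,k\}$, let $\cV$ be the family of nonempty subsets of $\Omega$, and let $v=|\cV|=2^k-1$. Write $\be_I\in\{0,1\}^k$ for the indicator vector of $I\in\cV$, and $\one=\be_\Omega$. For $\cW\subseteq\cV$ and $\bb\in\R^k$, define the bounded polytopes
$$
D_\cW(\bb)=\Big\{t\in[0,\infty)^{\cW}\ \Big|\ \sum_{I\in\cW}t_I\be_I\leq\bb\Big\},\qquad D_\cW=D_\cW(\one).
$$
Vectors are compared coordinatewise. Volumes are $|\cW|$-dimensional, and the one-point space $\R^{\emptyset}$ has volume $1$. For $\ba\in\N^\cV$, put $\langle\ba\rangle=\prod_{I}a_I$. The $k$ hyperbolic constraints $\prod_{I\ni i}a_I\leq e^L$ say precisely that $(\log a_I)_I\in LD_\cV$.

We use the following classical theorem of Minkowski~\cite[Section 5.1]{Sch}. \emph{If $K,D\subset\R^m$ are nonempty compact convex sets, then for $h\geq 0$, the volume of $K+hD$ is a polynomial in $h$ of degree at most $m$, in which $h^m$ has coefficient $\vol(D)$.}

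The value of $\theta$ comes from the next inequality.

\begin{lemma}\label{det}
For any $\bu_2,\ldots,\bu_k\in\{0,1\}^k$,
$$
\sum_{\bu\in\{0,1\}^k}|\det(\bu,\bu_2,\ldots,\bu_k)|\leq(k+1)^{k/2}=\frac1\theta.
$$
\end{lemma}
\begin{proof}
Put $\hat\bu=(1,\one-2\bu)\in\{\pm1\}^{k+1}$, and define $\bw\in\R^{k+1}$ by $\bw\cdot\bz=\det(\hat\zero,\bz,\hat\bu_2,\ldots,\hat\bu_k)$. By Hadamard's inequality, a determinant is bounded by the product of the Euclidean lengths of its columns. Hence $\|\bw\|\leq(k+1)^{k/2}$. Subtracting the first column from the others gives
$$
\bw\cdot\hat\bu=(-2)^k\det(\bu,\bu_2,\ldots,\bu_k).
$$
Our sum is therefore the mean of $|\bw\cdot\hat\bu|$ over $\bu\in\{0,1\}^k$. The mean of $(\bw\cdot\hat\bu)^2$ is $\|\bw\|^2$, since the cross terms cancel. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

Taking $\bu_i=\be_{\{i\}}$ shows in particular that $2^{k-1}\theta\leq 1$.

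\begin{lemma}\label{poly}
Let $N>0$, $\cU\subseteq\cV$, and $\by=\sum_{I\in\cV}y_I\be_I$ with $0\leq y_I\leq\theta N$. For $L\geq N$, the volume of $D_\cU(L\one-\by)$ is a polynomial in $L$ of degree at most $|\cU|$, in which $L^{|\cU|}$ has coefficient $\vol(D_\cU)$.
\end{lemma}
\begin{proof}
Write $K(L)=D_\cU(L\one-\by)$. The coordinates of $\by$ are at most $2^{k-1}\theta N\leq N$, so $K(L)$ contains the origin for $L\geq N$. This settles the case $\cU=\emptyset$. In general, by Minkowski's theorem, it suffices to show that
\begin{equation}\label{mink}
K(L)=K(N)+(L-N)D_\cU\qquad(L>N).
\end{equation}
The right side is convex and contained in $K(L)$. So we need only show that it contains every vertex $t$ of $K(L)$.

Introduce slack variables $s_i\geq 0$, so that $(t,s)$ solves the linear system
\begin{equation}\label{system}
\sum_{I\in\cU}t_I\be_I+\sum_{i\leq k}s_i\be_{\{i\}}=\bb
\end{equation}
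with $\bb=L\one-\by$. The columns of this system at which $(t,s)$ is positive are linearly independent, since otherwise $t$ could be moved in two opposite directions inside $K(L)$. Extend them by other columns to a basis $\bu_1,\ldots,\bu_k$ of $\R^k$. For any $\bb$, let $\xi(\bb)$ be the unique solution of \eqref{system} supported on these $k$ columns. By linearity,
$$
(t,s)=\xi(L\one-\by)=\xi(N\one-\by)+(L-N)\xi(\one).
$$
Thus \eqref{mink} follows if $\xi(N\one-\by)$ and $\xi(\one)$ are nonnegative.

Fix one of the $k$ coordinates belonging to the basis, and let $\Delta=|\det(\bu_1,\ldots,\bu_k)|$. By Cramer's rule and Lemma~\ref{det}, this coordinate equals $m/\Delta$ in $\xi(\one)$ and $r/\Delta$ in $\xi(\by)$, where
$$
m\in\Z,\qquad |r|\leq\theta^{-1}\max_I y_I\leq N.
$$
As $(t,s)$ is nonnegative, we have $mL\geq r\geq-N>-L$. Since $m$ is an integer, $m\geq 0$. If $m=0$, then $mN-r=mL-r\geq 0$. If $m\geq 1$, then $mN-r\geq N-r\geq 0$.
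\end{proof}

To treat the three sums together, we describe the weight of each variable by a signed measure on $[0,\infty)$. By this we mean a difference of two locally finite Borel measures, evaluated on bounded sets only. The total variation of $\lambda$ is denoted by $|\lambda|$.

\begin{prop}\label{prod}
Let $\cW\subseteq\cV$ and $\bd\in\N^\cV$. Put $\alpha_I=1/d_I$ for $I\in\cW$ and $\alpha_I=0$ otherwise. Let $\lambda$ be the product of signed measures $\lambda_I$, $I\in\cV$, which satisfy
\begin{equation}\label{hyp}
|\lambda_I|([0,t])\ll\frac{1+t}{d_I},\qquad\lambda_I((s,t])=\alpha_I(t-s)+O(e^{-s})
\end{equation}
for $0\leq s\leq t$, with absolute implied constants. Then for each $N\geq 1$, there is a polynomial $Q$ of degree at most $|\cW|$ such that
\begin{equation}\label{approx}
\lambda(LD_\cV)=Q(L)+O\Big(e^{-\theta N}L^{v-1}\sum_{I\in\cV}\frac{d_I}{\langle\bd\rangle}\Big)\qquad(L\geq N).
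\end{equation}
The coefficient of $L^{|\cW|}$ in $Q$ is
\begin{equation}\label{lead}
\vol(D_\cW)\prod_{I\in\cW}\frac1{d_I}\prod_{I\notin\cW}\lambda_I([0,\theta N]).
\end{equation}
\end{prop}
\begin{proof}
Put $Z=\theta N$. Let $\lambda_I'$ be the measure equal to $\lambda_I$ on $[0,Z]$ and to $\alpha_I\,dt$ on $(Z,\infty)$, and let $\lambda'$ be the product of the $\lambda'_I$. By \eqref{hyp}, the values of $\lambda_I$ and $\lambda_I'$ on any interval $[0,t]$ differ by $O(e^{-Z})$, and both measures have total variation $O(L/d_I)$ on $[0,L]$.

The polytope $LD_\cV$ lies in $[0,L]^\cV$. When all coordinates but one are fixed, its section is empty or an interval $[0,t]$. We change the factors of $\lambda$ into those of $\lambda'$ one at a time. By Fubini's theorem, changing $\lambda_I$ alters the measure of $LD_\cV$ by $O\big(e^{-Z}\prod_{J\neq I}(L/d_J)\big)$. Hence \eqref{approx} holds with $\lambda'(LD_\cV)$ in place of $Q(L)$.

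Now split $LD_\cV$ according to the set $\cU$ of indices $I$ with $t_I>Z$. Only the sets $\cU\subseteq\cW$ contribute. Shifting these coordinates by $Z$, we get
$$
\lambda'(LD_\cV)=\sum_{\cU\subseteq\cW}\Big(\prod_{I\in\cU}\frac1{d_I}\Big)\int_{[0,Z]^{\cV\setminus\cU}}\vol D_\cU\Big(L\one-\sum_{I\in\cV}y_I\be_I\Big)\prod_{I\notin\cU}d\lambda_I(y_I),
$$
where $y_I=Z$ for $I\in\cU$. By Lemma~\ref{poly}, the integrand is a polynomial in $L\geq N$ of degree at most $|\cU|$. Its coefficients are bounded and measurable in the $y_I$, being fixed linear combinations of its values at $L=N,\ldots,N+v$. So $\lambda'(LD_\cV)$ is a polynomial $Q(L)$ for $L\geq N$. Only $\cU=\cW$ contributes to the coefficient of $L^{|\cW|}$, and this gives \eqref{lead}.
\end{proof}

The last lemma of this section removes the dependence on $N$.

\begin{lemma}\label{glue}
Let $F:[1,\infty)\to\R$ and $1\leq w\leq v$. Suppose that there are polynomials $Q_1,Q_2,\ldots$ of degree at most $w$ with
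$$
F(L)=Q_N(L)+O(N^Me^{-\theta N})\qquad(N\in\N,\ N\leq L\leq N+2).
$$
Then $Q_N$ converges coefficientwise to a polynomial $P$, and $F(L)=P(L)+O(L^Me^{-\theta L})$.
\end{lemma}
\begin{proof}
On $[n+1,n+2]$, both $Q_n$ and $Q_{n+1}$ approximate $F$, so their difference is $O(n^Me^{-\theta n})$ there. Lagrange interpolation at $w+1$ equally spaced points of this interval gives
$$
Q_{n+1}(L)-Q_n(L)\ll n^Me^{-\theta n}(1+|L-n|)^w\qquad(L\in\R).
$$
Thus $Q_n$ converges pointwise, and hence coefficientwise, to a polynomial $P$. With $N=\lfloor L\rfloor$, summing over $n\geq N$ gives
\[
P(L)-Q_N(L)\ll\sum_{h\geq 0}(N+h)^Me^{-\theta(N+h)}(2+h)^w\ll N^Me^{-\theta N}.\qedhere
\]
\end{proof}

\section{Coprimality conditions and Proof of Theorem~\ref{main}}
\subsection{Factoring a $k$-tuple}
A family $\cF\subseteq\cV$ is a \emph{chain} if it is totally ordered by inclusion; the empty family counts as a chain. Let $\psi(\cF)$ be $1$ for chains and $0$ for other families. For $\ba\in\N^\cV$, put
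$$
\cF_p(\ba)=\{I\in\cV\ :\ p\mid a_I\},\qquad\chi(\ba)=\prod_p\psi(\cF_p(\ba)).
$$
So $\chi(\ba)=1$ means that $a_I$ and $a_J$ are coprime whenever neither of $I,J$ contains the other.

The following factorization goes back to Dedekind (see the appendix of~\cite{BK}). It is constructed by induction on $k$ in~\cite[Section 3.2]{K2}. We use the description by level sets, which can be found in~\cite[Section 2]{DF}.

\begin{lemma}\label{factor}
The formulas $n_i=\prod_{I\ni i}a_I$ give a bijection from $\{\ba\in\N^\cV:\chi(\ba)=1\}$ onto $\N^k$. Under this bijection, $[n_1,\ldots,n_k]=\langle\ba\rangle$ and $(n_1,\ldots,n_k)=a_\Omega$.
\end{lemma}
\begin{proof}
Fix $p$. Giving the exponents of $p$ in $n_1,\ldots,n_k$ is the same as giving the sets $I_h=\{i:p^h\mid n_i\}$, $h\geq 1$. These form an arbitrary sequence $I_1\supseteq I_2\supseteq\cdots$ that is eventually empty. Such a sequence is determined by the number of times each $I\in\cV$ occurs in it, and the only restriction on these numbers is that the sets which occur form a chain. Take these numbers as the exponents of $p$ in the $a_I$. The exponents of $p$ in $n_i$, in the lcm, and in the gcd count the $h$ with $i\in I_h$, with $I_h\neq\emptyset$, and with $I_h=\Omega$ respectively. This gives the three formulas.
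\end{proof}

Next we expand $\chi$ as a divisor sum, in the manner of Arias de Reyna and Heyman~\cite{RH}. For $\cE\subseteq\cV$, put $\gamma(\cE)=\sum_{\cF\subseteq\cE}(-1)^{|\cE|-|\cF|}\psi(\cF)$. By M\"obius inversion,
\begin{equation}\label{inv}
\psi(\cF)=\sum_{\cE\subseteq\cF}\gamma(\cE).
\end{equation}
We have $\gamma(\emptyset)=1$, and $\gamma(\cE)=0$ if $|\cE|=1$. Also $\gamma(\cE)=0$ if $\Omega\in\cE$, since adding $\Omega$ to a family does not change $\psi$.

For $\bd\in\N^\cV$, define $g(\bd)=\prod_p\gamma(\cF_p(\bd))$ if every $d_I$ is squarefree, and $g(\bd)=0$ otherwise. Multiplying \eqref{inv} over the primes, we obtain
\begin{equation}\label{conv}
\chi(\ba)=\sum_{\forall I,\ d_I\mid a_I}g(\bd).
\end{equation}
If $g(\bd)\neq 0$, then $d_\Omega=1$, and every prime factor of $\langle\bd\rangle$ divides at least two of the $d_I$. Hence
\begin{equation}\label{abs}
\sum_{\bd}\frac{|g(\bd)|}{\langle\bd\rangle}=\prod_p\big(1+O(p^{-2})\big)<\infty.
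\end{equation}
For the same reason, for each $I\in\cV$ and $X\geq 2$,
\begin{equation}\label{mertens}
\sum_{\bd\leq X}\frac{|g(\bd)|\,d_I}{\langle\bd\rangle}\leq\prod_{p\leq X}\big(1+O(p^{-1})\big)\ll\log^MX,
\end{equation}
where $\bd\leq X$ means that every coordinate of $\bd$ is at most $X$.

\subsection{The measures for $S_k(x)$, $U_k(x)$, and $V_k(x)$}
For $q\in\N$, define three signed measures on $[0,\infty)$ by
$$
\eta_q([0,t])=\sum_{\substack{a\leq e^t\\ q\mid a}}\frac1a,\qquad
\kappa_q([0,t])=\frac1q,\qquad
\omega_q([0,t])=e^{-t}\left\lfloor\frac{e^t}q\right\rfloor.
$$
Thus $\eta_q$ has mass $1/a$ at $\log a$ for each multiple $a$ of $q$, the measure $\kappa_q$ has mass $1/q$ at $0$, and $\omega_q=\eta_q-e^{-t}\lfloor e^t/q\rfloor\,dt$. Each has total variation at most $(1+2t)/q$ on $[0,t]$.

Partial summation with $\lfloor u/q\rfloor=u/q+O(1)$ gives
$$
\eta_q((s,t])=\frac{t-s}q+O(e^{-s})
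$$
uniformly in $q$. For $\nu=\kappa_q$ and for $\nu=\omega_q$, we have
\begin{equation}\label{limit}
0\leq\nu([0,t])\leq\frac1q,\qquad\nu([0,t])=\frac1q+O(e^{-t}).
\end{equation}
Therefore, with $q=d_I$, the measure $\eta_q$ satisfies \eqref{hyp} with $\alpha_I=1/q$, while $\kappa_q$ and $\omega_q$ satisfy it with $\alpha_I=0$.

For $j=1,2,3$, let $F_j$ and $\cW_j$ be as in the table below. Let $\lambda^{(j)}_\bd$ be the product of the measures $\lambda_I$, where $\lambda_I=\eta_{d_I}$ for $I\in\cW_j$ and the other factors are given in the last column.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
j&F_j(L)&\cW_j&|\cW_j|&\lambda_I\ \text{for}\ I\notin\cW_j\\ \hline
1&S_k(e^L)&\cV&2^k-1&\text{none}\\
2&U_k(e^L)&\cV\setminus\{\Omega\}&2^k-2&\kappa_{d_I}\\
3&e^{-kL}V_k(e^L)&\{I:|I|\geq 2\}&2^k-k-1&\omega_{d_I}
\end{array}
$$

\begin{lemma}\label{ident}
For $j=1,2,3$, $L\geq 1$, and any $X\geq e^L$,
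$$
F_j(L)=\sum_{\bd\leq X}g(\bd)\,\lambda^{(j)}_\bd(LD_\cV).
$$
\end{lemma}
\begin{proof}
Put $x=e^L$. Write the sum in terms of $\ba$ by Lemma~\ref{factor}, insert \eqref{conv}, and move the sum over $\bd$ outside. Only $\bd\leq x$ occur. The inner sum then runs over all $\ba$ with $d_I\mid a_I$ for every $I$ and $(\log a_I)_I\in LD_\cV$.

For $j=1$, the summand is $1/\langle\ba\rangle$, so the inner sum is $\lambda^{(1)}_\bd(LD_\cV)$. For $j=2$, there is the further condition $a_\Omega=1$. We may assume $d_\Omega=1$, and then the factor $\kappa_1$ imposes exactly this condition.

For $j=3$, put $m_i=\prod_{I\ni i,\,|I|\geq 2}a_I$, so that $n_i=m_ia_{\{i\}}$. The summand $x^{-k}n_1\cdots n_k/\langle\ba\rangle$ does not depend on $a_{\{1\}},\ldots,a_{\{k\}}$. Summing it over these $k$ variables gives
$$
\prod_{|I|\geq 2}\frac1{a_I}\ \prod_{i\leq k}\frac{m_i}x\left\lfloor\frac x{m_id_{\{i\}}}\right\rfloor
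=\prod_{|I|\geq 2}\frac1{a_I}\ \prod_{i\leq k}\omega_{d_{\{i\}}}([0,L-\log m_i]).
$$
The box $\prod_i[0,L-\log m_i]$ is the section of $LD_\cV$ at $t_I=\log a_I$, $|I|\geq 2$. Summing over the remaining variables therefore gives $\lambda^{(3)}_\bd(LD_\cV)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix $j$, and let $N\in\N$ and $N\leq L\leq N+2$. Take $X=e^{N+2}$ in Lemma~\ref{ident}, apply Proposition~\ref{prod} with $\cW=\cW_j$ to each of the finitely many terms, and add the errors by \eqref{mertens}. We obtain
$$
F_j(L)=Q_N(L)+O(N^Me^{-\theta N}),
$$
where $Q_N$ is a polynomial of degree at most $|\cW_j|$. By Lemma~\ref{glue}, the limit $P^{(j)}=\lim Q_N$ exists and
$$
F_j(L)=P^{(j)}(L)+O(L^Me^{-\theta L}).
$$
With $L=\log x$, these are the estimates \eqref{S}, \eqref{U}, and \eqref{V}.

By \eqref{lead}, the coefficient of $L^{|\cW_j|}$ in $Q_N$ is
$$
\vol(D_{\cW_j})\sum_{\bd\leq e^{N+2}}g(\bd)\prod_{I\in\cW_j}\frac1{d_I}\prod_{I\notin\cW_j}\lambda_I([0,\theta N]).
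$$
Let $N\to\infty$. By \eqref{abs}, \eqref{limit}, and dominated convergence, the corresponding coefficient of $P^{(j)}$ is
\begin{equation}\label{coef}
c_k^{(j)}=\rho_k\vol(D_{\cW_j}),\qquad\text{where}\quad\rho_k=\sum_{\bd}\frac{g(\bd)}{\langle\bd\rangle}.
\end{equation}
The remaining assertions, including $c_k^{(j)}>0$, are read off from \eqref{coef} in the next section.

\section{The constants $\rho_k$ and $\vol(D_{\cW_j})$}
Formula \eqref{coef} agrees with the leading terms in~\cite{K2}, and the short arguments below are essentially those of~\cite[Sections 3 and 4]{K2}.

\subsection{The Euler product $\rho_k$}
Choose a random family $\cF\subseteq\cV$ by including each $I$ independently with probability $1/p$. Let $\rho_{k,p}$ be the probability that $\cF$ is a chain. Taking expectations in \eqref{inv} gives
$$
\rho_{k,p}=\sum_{\cE\subseteq\cV}\frac{\gamma(\cE)}{p^{|\cE|}}=1+O(p^{-2}),\qquad\text{so that}\quad\rho_k=\prod_p\rho_{k,p}.
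$$
Every factor is positive, because the empty family is a chain. Hence $\rho_k>0$. If a family of subsets of $\{1,\ldots,k+1\}$ is a chain, then so is the subfamily of sets not containing $k+1$. Hence $\rho_{k+1,p}\leq\rho_{k,p}$, and $\rho_{k+1}\leq\rho_k$.

\subsection{The three polytopes}
Each $D_{\cW_j}$ has rational vertices and contains the cube $[0,1/v]^{\cW_j}$. By triangulation, its volume is a positive rational number. So the $c_k^{(j)}$ are positive and have rational ratios, and $P^{(j)}$ has degree exactly $|\cW_j|$.

The section of $D_\cV$ at $t_\Omega=s$ is $(1-s)D_{\cW_2}$. Therefore
$$
\vol(D_\cV)=\vol(D_{\cW_2})\int_0^1(1-s)^{v-1}\,ds=\frac{\vol(D_{\cW_2})}{2^k-1},
$$
which gives $c_k^{(2)}=(2^k-1)c_k$.

Finally, write $D_k$ for $D_\cV$, and take a point of $D_{k+1}$. Its coordinates $t_I$ with $k+1\notin I$ form a point of $D_k$. Its other $2^k$ coordinates are nonnegative with sum at most $1$, so they lie in a simplex of volume $1/(2^k)!$. Thus $\vol(D_{k+1})\leq\vol(D_k)/(2^k)!$. Together with $\rho_{k+1}\leq\rho_k$, this gives $c_{k+1}\leq c_k/(2^k)!$ and completes the proof of Theorem~\ref{main}.\qed

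\end{document}
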